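\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newcommand{\M}{\mathcal{M}}
\newcommand{\WTA}{\mathcal{M}_{\mathrm{WTA}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\wta}{\mathrm{WTA}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}
\title{Winner-Take-All Contests for Simple Agents:\\
A Short Proof of Approximate Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The organizer of a contest rarely knows enough about the contestants to tune its prizes. How much does she lose by giving her whole budget to the best entry? Ghosh and Kleinberg answered this question for {\em simple} agents, who have a privately known quality and cost and decide only whether to enter: the winner-take-all contest is a $3$-approximation of the optimal contest for the expected quality of the best entry. Their proof splits the agents by cost, builds an auxiliary strategy profile for each part, and compares these profiles with the equilibrium through a stochastic dominance lemma.

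We give a half-page proof that needs none of these steps. An agent who declines the winner-take-all contest must have a high cost, and agents with high costs cannot often share one budget and still break even. The argument uses neither the rank-order form of the competing contest nor any regularity of the type distribution. It therefore gives the factor $3$ against every anonymous rule for dividing the budget, and in this generality the factor is tight. A separate short argument improves the factor to $e/(e-1)$ in the original setting.
\end{abstract}

\section{Introduction}
\label{s-intro}

In many contests the only real decision a contestant makes is whether to take part. A photographer who already has her picture, for instance, weighs the trouble of submitting it against her chance of a prize. The organizer can then influence the outcome only through who enters. A single large prize attracts strong contestants even when entry is expensive for them, while several smaller prizes may attract contestants who doubt that they will come first. How costly can it be to ignore this tradeoff and always offer a single prize?

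\subsection{Contest design for simple agents}

Ghosh and Kleinberg~\cite{GK} study this question for $n$ agents whose qualities $q_i$ and entry costs $c_i$ may be arbitrarily correlated within each pair $(q_i,c_i)$. In this setting the optimal contest has no known description. Their main result for it~\cite[Theorem~4.1]{GK} is that winner-take-all nevertheless obtains at least a third of the optimal expected maximum quality.

The proof in~\cite{GK} has three parts. The first is a lemma showing that an equilibrium stochastically dominates every {\em sub-equilibrium}, a strategy profile in which all entrants at least break even. The second treats agents whose cost is at most half the budget, using a sub-equilibrium with a median threshold and an analysis modeled on Samuel-Cahn's prophet inequality~\cite{SC}. The third treats the remaining agents with another sub-equilibrium, verified by writing the optimal contest as a lottery over contests with equal prizes.

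\subsection{Our contributions}

We prove the theorem by comparing the two equilibria directly (\S\ref{s-three}). Fix a quality level, and consider an agent above it who enters the competing contest but not the winner-take-all contest. Her refusal of winner-take-all bounds her cost from below. Symmetry bounds her prize in the competing contest from above, since she can expect at most half the budget when a second such agent is present. Comparing the two bounds shows that agents of this kind appear at most twice as often as winner-take-all entrants above the same level, and the factor $3=1+2$ follows.

The proof uses no auxiliary strategy profile, no case distinction on costs, no formula for the expected prize in a general contest, and no continuity argument. As a result it holds for every type distribution, and against every anonymous way of dividing the budget.

In \S\ref{s-constant}, which is not needed for the theorem, we examine the constant. The factor $3$ is tight against this larger class of mechanisms. Against rank-order contests, under the assumptions of~\cite{GK}, it can be lowered to $e/(e-1)\approx 1.58$.

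\subsection{Related work}

The model and the $3$-approximation theorem are due to Ghosh and Kleinberg~\cite{GK}, and theirs is the only earlier proof we know. They also solve the design problem exactly for homogeneous costs, a case we do not revisit. Two of their observations have counterparts in our proof. They note that their guarantee survives any monotone rescaling of quality, which suggests working one quality level at a time. They also use, for high-cost agents, the fact that an equally shared budget gives no one more than half.

Our bound on the expected prize is a standard symmetry argument. It is a weakened form of the easy direction of the feasibility condition for reduced-form auctions~\cite{Matthews,Border}. The same equal-share reasoning determines the entry threshold in the search contests of Gersbach, Mamageishvili and Pitsuwan~\cite{GMP}. Other work on contests with entry-only decisions includes that of Levy, Sarne and Rochlin~\cite{LSR} and of Sarne and Lepioshkin~\cite{SL}. In those models, unlike here, an agent does not know her quality when she decides whether to enter.

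\section{Model}
\label{s-model}

We use the model of~\cite{GK}, without its regularity assumptions.

\medskip
\noindent{\bf Agents.} There are $n\ge2$ agents.\footnote{For $n=1$ there is nothing to prove. Winner-take-all offers a lone agent the whole budget, so under the convention of~\cite{GK} that indifferent agents enter, she enters it whenever she would enter any contest.} Their types $(q_i,c_i)\in[0,\infty)^2$ are drawn independently from a common distribution $F$. Agent $i$ sees her own type, and either pays $c_i$ to submit an entry of quality $q_i$, or stays out and has utility $0$.

\medskip
\noindent{\bf Contests and mechanisms.} The organizer has a budget $V>0$. A {\em contest} has prizes $v_1\ge\dots\ge v_n\ge0$ with $\sum_j v_j\le V$. It pays $v_j$ to the entrant with the $j$th highest quality, breaking ties uniformly at random. The winner-take-all contest $\WTA$ has $v_1=V$. More generally, a {\em mechanism} is any measurable, possibly randomized, rule that maps the entrants' types to nonnegative prizes totaling at most $V$, and is anonymous: permuting the agents permutes their prizes, in distribution. Every contest is a mechanism.

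\medskip
\noindent{\bf Strategies and equilibrium.} As in~\cite{GK}, we consider symmetric pure-strategy equilibria, and we identify a strategy with the measurable set $S$ of types that enter. The set $S$ is an {\em equilibrium} if, when all other agents follow $S$, the expected prize from entering is at least $c$ for types $(q,c)\in S$ and at most $c$ for types $(q,c)\notin S$. Sets of types with $F$-probability zero are ignored throughout. Indifferent types may act either way, so this definition includes the equilibria of~\cite{GK}.

\medskip
\noindent{\bf Objective.} Let $W$ be any equilibrium of $\WTA$, and let $S$ be any equilibrium of a mechanism $\M$. The best qualities they elicit are
\[
X=\max\{q_i \mid (q_i,c_i)\in W\},\qquad Y=\max\{q_i \mid (q_i,c_i)\in S\},
\]
where $\max\emptyset=0$. We write $\wta=E[X]$, and write $\opt$ for the supremum of $E[Y]$ over all contests and all their equilibria. Our bounds hold for every pair $(W,S)$, so they do not depend on any existence or uniqueness theorem for equilibria.

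\section{The factor three}
\label{s-three}

Fix a level $t\ge0$. Call an agent with quality greater than $t$ {\em captured} if her type is in $W$, and {\em missed} if her type is in $S\setminus W$. Then $X>t$ exactly when some agent is captured, and $Y>t$ only if some agent is captured or missed. We therefore need to show that missed agents are not much more common than captured ones. We do so from the viewpoint of agent $1$.

\begin{lemma}
\label{l-missed}
Let $a$ be the probability that at least one of the agents $2,\dots,n$ is captured, and $b$ the probability that at least one of them is missed. Then $b\le 2a$.
\end{lemma}

\begin{proof}
Let $D$ be the random set of missed agents. We may assume that $b>0$, so that $\Pr(1\in D)>0$.

Suppose agent $1$ is missed. If she entered $\WTA$, she would win whenever no rival is captured, which has probability $1-a$. Since she stays out, $c_1\ge V(1-a)$.

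Now let $P_i$ be the prize of agent $i$ in $\M$ when everyone follows $S$. The types are i.i.d.\ and $\M$ is anonymous, so conditional on $D$, all members of $D$ have the same expected prize. Their prizes total at most $V$, so this expectation is at most $V/|D|$. Given $1\in D$, we have $|D|\ge2$ with probability $b$, by independence. Since every missed type is willing to enter $\M$,
\[
V(1-a)\;\le\;E[c_1\mid 1\in D]\;\le\;E[P_1\mid 1\in D]\;\le\;(1-b)\,V+b\,\frac V2 .
\]
This rearranges to $b\le2a$.
\end{proof}

It remains to pass from $n-1$ agents to $n$, and to integrate over $t$.

\begin{theorem}
\label{t-main}
For every distribution $F$, every equilibrium $W$ of $\WTA$, and every equilibrium $S$ of any mechanism $\M$, we have $E[Y]\le 3\,E[X]$. In particular, $\opt\le3\cdot\wta$.
\end{theorem}

\begin{proof}
Let $\varphi(x)=1-(1-x)^{n/(n-1)}$. Since types are i.i.d., at least one of the $n$ agents is captured with probability $\varphi(a)$, and at least one is missed with probability $\varphi(b)$. The function $\varphi$ is increasing and concave on $[0,1]$ with $\varphi(0)=0$, so Lemma~\ref{l-missed} gives $\varphi(b)\le2\varphi(b/2)\le2\varphi(a)$. Hence
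\[
\Pr(Y>t)\;\le\;\varphi(a)+\varphi(b)\;\le\;3\varphi(a)\;=\;3\Pr(X>t).
\]
Integrating over $t\ge0$ proves the theorem.
\end{proof}

\section{Understanding the constant}
\label{s-constant}

The proof of the theorem of~\cite{GK} is now complete. Since that proof never used the fact that $\M$ pays by rank, it is natural to ask how the constant depends on the class of competing mechanisms.

\subsection{Three is tight for general mechanisms}

The upper bound on a missed agent's prize is attained when $\M$ spends its whole budget on missed agents. The following example arranges this.

\begin{example}
\label{ex-three}
Let $n=2$ and $V=1$. For small $\epsilon>0$ put $d=2\epsilon(1-\epsilon)$, and let the types
\[
A=(1+\epsilon,\,0),\qquad B=(1,\,1-d/2),\qquad C=(0,\,2)
\]
have probabilities $\epsilon$, $d$ and $1-\epsilon-d$. Type $C$ never enters, since its cost exceeds the budget. In $\WTA$ the set $W=\{A\}$ is an equilibrium, because type $B$ would expect a prize of $1-\epsilon<1-d/2$. Let $\M$ divide the budget equally among the entrants of {\em lowest} quality. Then $S=\{A,B\}$ is an equilibrium, because type $B$ expects exactly $1-d/2$ and type $A$ has no cost. We have $E[X]=2\epsilon+O(\epsilon^2)$ and $E[Y]=6\epsilon+O(\epsilon^2)$, so the ratio tends to $3$ as $\epsilon\to0$.
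\end{example}

\subsection{Rank-order contests allow a smaller factor}

A contest cannot direct its budget to weaker entrants in this way. In fact, an agent who is beaten by each rival with probability at most $1/n$ expects the most when the whole budget goes to first place. The threshold $1/n$ already appears in the analysis of homogeneous costs in~\cite[proof of Proposition~3.3]{GK}. We combine it with a crossing argument adapted from the proof of the sub-equilibrium lemma~\cite[Lemma~4.1]{GK}.

\begin{proposition}
\label{p-rank}
Suppose that $\M$ is a contest and, as in~\cite{GK}, that the distribution of quality has no atoms. Then
\[
E[X]\;\ge\;\left(1-\left(1-\tfrac1n\right)^{n}\right)E[Y]\;\ge\;\left(1-\tfrac1e\right)E[Y].
\]
\end{proposition}

\begin{proof}
Let $w(x)$ be the probability that a type lies in $W$ and has quality greater than $x$, and define $m(x)$ in the same way for $S$. Both functions are continuous and non-increasing on $[0,\infty]$, and vanish at $\infty$. An entrant of quality $q$ expects $V(1-w(q))^{n-1}$ in $\WTA$. If $p=m(q)\le1/n$, then in $\M$ she expects
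\begin{equation}
\label{e-mode}
\sum_{k=0}^{n-1}v_{k+1}\binom{n-1}{k}p^k(1-p)^{n-1-k}\;\le\;V(1-p)^{n-1},
\end{equation}
where the inequality holds because $\binom{n-1}{k}p^k\le((n-1)p)^k\le(1-p)^k$.

We claim that $w(t)\ge\min\{m(t),1/n\}$ for all $t\ge0$. Suppose first that $m(t)\le1/n$, and let $s$ be the least point of $[t,\infty]$ with $w(s)\ge m(s)$. By~\eqref{e-mode}, every type $(q,c)\in S$ with $t<q<s$ satisfies
\[
c\;\le\;V(1-m(q))^{n-1}\;<\;V(1-w(q))^{n-1},
\]
and so belongs to $W$. Thus $w(t)-w(s)\ge m(t)-m(s)$, which gives $w(t)\ge m(t)$. If instead $m(t)>1/n$, choose $t'>t$ with $m(t')=1/n$. The first case then gives $w(t)\ge w(t')\ge1/n$, proving the claim.

Now put $z=\min\{n\,m(t),1\}$. The union bound gives $\Pr(Y>t)\le z$. The claim, together with the concavity of $z\mapsto1-(1-z/n)^n$ on $[0,1]$, gives
\[
\Pr(X>t)\;=\;1-(1-w(t))^n\;\ge\;1-\left(1-\tfrac zn\right)^n\;\ge\;z\left(1-\left(1-\tfrac1n\right)^n\right).
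\]
Integrating over $t\ge0$ completes the proof.
\end{proof}

\begin{example}
\label{ex-two}
For $n=2$ the constant $3/4$ in Proposition~\ref{p-rank} is best possible. Let every cost be $V/2$, and let quality be uniform on $[1,1+\epsilon]$. With two prizes of $V/2$, it is an equilibrium for everyone to enter, so $E[Y]\ge1$. In $\WTA$ it is an equilibrium for exactly the upper half of the qualities to enter, since those types expect at least $V/2$ and the others would expect exactly $V/2$. Some agent then enters with probability $3/4$, so $E[X]\le\frac34(1+\epsilon)$.
\end{example}

\section{Discussion}

The factor $3$ for winner-take-all comes from the budget constraint and the symmetry of the agents. The guarantee therefore persists if the organizer may redistribute unclaimed prizes, impose a minimum quality, or pay according to the numerical quality of the entries. When she is limited to a fixed prize for each rank, winner-take-all is closer to optimal still.

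\subsection{Further directions}

For contests with atomless qualities, Proposition~\ref{p-rank} and Example~\ref{ex-two} place the worst-case value of $\opt/\wta$ between $4/3$ and $e/(e-1)$. We have determined it only for two agents. A second question concerns agents whose types are independent but not identically distributed. Lemma~\ref{l-missed} relies on all agents facing the same distribution of rivals, and it would be interesting to know what guarantee remains when they do not.

\end{document}
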